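\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\n}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bE}{\mathbf E}
\newcommand{\dist}{\mathbf d}
\newcommand{\sh}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\tw}{\widetilde}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Differentiability of the reflected Brownian flow]
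{A short proof of differentiability of the flow of reflected Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burdzy's theorem that the flow of reflected Brownian
motions in a bounded $C^2$ domain is differentiable in the starting point, the
derivative being a limit of products of projections and exponentials of the
shape operator. The same argument shows that the products converge. Apart from
a few elementary properties of the reflected path, the proof is deterministic.
It uses no excursion theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$, $n\geq2$, be a bounded $C^2$ domain, and let $X^x$,
$x\in\ol D$, be reflected Brownian motions in $D$ with a common driving
Brownian motion. Fix $z_0\in D$ and let $\sigma_r$ be the inverse boundary
local time of $X^{z_0}$. Burdzy \cite[Theorem 3.1]{B} proved that
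$x\mapsto X^x_{\sigma_r}$ is a.s.\ differentiable at $z_0$, and that its
derivative is the limit $\A_r$ of certain matrix products indexed by the large
excursions of $X^{z_0}$. His proof consists of some twenty lemmas, and it relies on
the paper of Burdzy and Lee \cite{BL} for the convergence of the products. We
will prove differentiability and convergence together, without using any result
from either paper. The argument works for all $r$ at once, and it does not need
the condition on the normals of $\prt D$ imposed in \cite[Assumption 2.4]{B}.

Here is an outline. Let $V$ be a difference quotient of the flow with step
$\eps$. Apart from a harmless curvature term, $V$ moves only in the direction of
the normal vector. The total variation of this motion may be of order $1/\eps$,
and the normal vector varies as roughly as a Brownian path, so the problem is to
show that no tangential displacement builds up. Reflection always pushes the
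normal component of $V$ towards zero. This gives a telescoping inequality for the
normal increments of $V$ (Lemma \ref{L:normal}). The path spends little time
near $\prt D$, so these increments, taken over a time grid of mesh $\tau$, add
up to $O(\tau^{-0.44})$. The normal vector changes by $O(\tau^{0.45})$ in one
step of the grid. By halving the mesh repeatedly, we deduce that the unwanted
tangential increments add up to $O(\tau^{0.01})$, uniformly in $\eps$ (Lemma
\ref{L:tangent}). The matrix products satisfy an equation of the same form as
$V$, and Gronwall's inequality shows that any two approximations of this form
approach each other (Lemma \ref{L:compare}).

We turn to earlier work. The multiplicative functional behind $\A_r$ goes back
to Airault \cite{A} and Ikeda and Watanabe \cite{IW}; see also Hsu \cite{H}.
Deuschel and Zambotti \cite{DZ} proved differentiability of reflected flows in
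an orthant. After \cite{B}, the result closest to ours is that of Andres
\cite{An}, who proved pathwise differentiability at fixed times for reflected
equations with a drift in a smooth domain. The separate treatment of normal
and tangential components is central there, as it is here. Pilipenko
\cite{P1,P2} approached the problem through Sobolev derivatives and the
Lipschitz property of the flow, and represented the derivative in a half-space
as an infinite product. Arnaudon and Li \cite{AL} identified the functional as a
weak derivative on manifolds with boundary. Lipshutz and Ramanan \cite{LR}
treated convex polyhedra by differentiating the deterministic Skorokhod map
along paths with suitable boundary behavior, and we follow the same division of
labor between probability and analysis.

Our tools are classical. The refinement of partitions in Lemma \ref{L:tangent}
is a dyadic form of Young's argument \cite{Y}. Lemma \ref{L:normal} is a
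barrier argument of the kind used for the one-dimensional Skorokhod problem,
and is related in spirit to the $p$-variation estimates of Falkowski and
S{\l}omi\'nski \cite{FS}. The observation that errors in products of nearby
projections are of second order is the basis of \cite{BL}.

\section{Preliminaries}

\subsection{General notation}
The letter $c$ stands for a finite positive constant which may change from one
occurrence to the next. We write $\dist(x)$ for the distance from $x$ to
$\prt D$, and $\osc_I f=\sup_{s,t\in I}|f_t-f_s|$. Throughout the paper,
\[
 \alpha=0.45 .
\]

\subsection{Differential geometry}
The signed distance to a compact $C^2$ hypersurface is $C^2$ in a neighborhood
of that hypersurface \cite{KP}. Truncating it, we obtain a function
$\varphi\in C^2(\R^n)$ which is positive in $D$, equals the signed distance near
$\prt D$, and is constant outside a large ball. Let $\n=\nabla\varphi$ and let
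$\sh$ be the Hessian of $\varphi$. Then $\n$ is bounded and Lipschitz, $\sh$ is
bounded and uniformly continuous, and $|\n|=1$ near $\prt D$. For $x\in\prt D$,
the vector $\n(x)$ is the unit inward normal, and
$\pi_x=\Id-\n(x)\n(x)^\top$ is the orthogonal projection on the tangent space.
The matrix $\sh(x)$ is the shape operator, extended by zero in the normal
direction:
\begin{equation}\label{E:shape}
 \sh(x)\bv=\prt_{\bv}\n(x)\quad\text{for tangent }\bv,\qquad \sh(x)\n(x)=0 .
\end{equation}
Taylor's formula for $\varphi$ at $x\in\prt D$ gives
\begin{align}
 \ip{y-x}{\n(x)}&\geq -c|y-x|^2, \qquad y\in\ol D,\label{E:ext}\\
 |\ip{y-x}{\n(x)}|&\leq c|y-x|^2, \qquad y\in\prt D.\label{E:flat}
\end{align}

\begin{remark}
In \cite{B} the shape operator is written as $-\prt_\bv\n$. This agrees with
\eqref{E:shape} if the normal in that formula is the outward one, and it has to
be read in this way, although $\n$ points inward elsewhere in \cite{B}. In the
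unit ball, for example, \eqref{E:shape} gives $\sh(x)=-\pi_x$, in agreement with
the fact that reflection in a convex domain does not increase distances. The
opposite sign would multiply $\A_r$ by $e^{2r}$.
\end{remark}

\subsection{Probability}
Let $B$ be a standard Brownian motion in $\R^n$. We use the following theorem
of Lions and Sznitman \cite{LS}; see also Saisho \cite{S}. For every continuous
path $B$ with $B_0=0$ and every $x\in\ol D$, there is a unique pair of
continuous functions $(X^x,L^x)$ such that $X^x$ takes values in $\ol D$, the
function $L^x$ is non-decreasing, starts from $0$ and increases only when
$X^x\in\prt D$, and
\begin{equation}\label{E:skor}
 X^x_t=x+B_t+\int_0^t\n(X^x_s)\,dL^x_s,\qquad t\geq0 .
\end{equation}
The solution is adapted to the filtration of $B$.

Fix $z_0\in D$, write $(X,L)=(X^{z_0},L^{z_0})$, and let
\[
 Z=\{t\geq0:X_t\in\prt D\},\qquad \sigma_r=\inf\{t\geq 0:L_t\geq r\}.
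\]
Since $B$ is unbounded and $X$ is bounded, $L_t\to\infty$ a.s. Hence $Z$ is
unbounded and every $\sigma_r$ is finite. We call $t>0$ a \emph{time of
increase} if $L_s<L_t$ for all $s<t$. Every $\sigma_r$, $r>0$, is such a time.
So is $dL$-almost every $t$, because the other times lie in countably many
intervals on which $L$ is constant.

An \emph{excursion interval} is an interval $[s,t]$, $s<t$, which meets $Z$
exactly in its two endpoints. Let $\xi_0=\min Z$. For $\delta>0$, let
$\xi_1<\xi_2<\dots$ be the right endpoints of the excursion intervals $[s,t]$
with $|X_t-X_s|\geq\delta$. By continuity of $X$, finitely many of them lie in any
bounded set. Put $x_k=X_{\xi_k}$ and $\ell_k=L_{\xi_k}$. Define matrices
$\G^\delta_t$ by $\G^\delta_t=\Id$ for $t<\xi_0$ and
\begin{equation}\label{E:G}
 \G^\delta_t=\exp\big((L_t-\ell_k)\sh(x_k)\big)\,\pi_{x_k}\,\G^\delta_{\xi_k-},
 \qquad \xi_k\leq t<\xi_{k+1}.
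\end{equation}
Let $\A^\delta_r=\G^\delta_{\sigma_r}$. If $j$ is the last index with
$\xi_j<\sigma_r$, then
\[
 \A^\delta_r=e^{(r-\ell_j)\sh(x_j)}\pi_{x_j}\cdots
 e^{(\ell_2-\ell_1)\sh(x_1)}\pi_{x_1}\,e^{(\ell_1-\ell_0)\sh(x_0)}\pi_{x_0}.
\]
These are the products considered in \cite{B,BL}.

\section{Differentiability of the flow in the starting point}

\begin{theorem}\label{T:main}
Let $D\subset\R^n$, $n\geq 2$, be a bounded domain with $C^2$ boundary, and let
$z_0\in D$. With probability one, for every $r>0$ the limit
$\A_r=\lim_{\delta\to0}\A^\delta_r$ exists, and for every compact set
$K\subset\R^n$,
\[
 \lim_{\eps\to0}\ \sup_{\bv\in K}
 \left|\frac{X^{z_0+\eps\bv}_{\sigma_r}-X^{z_0}_{\sigma_r}}{\eps}-\A_r\bv\right|=0 .
\]
\end{theorem}

The proof is given at the end of the section. Our first lemma contains all the
probability that we need.

\begin{lemma}\label{L:prob}
With probability one:
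\begin{enumerate}
\item[(i)] $B$ is $\alpha$-H\"older continuous on bounded intervals;
\item[(ii)] $\int_0^T\dist(X_t)^{-1/2}\,dt<\infty$ for every $T$, so that $Z$
 has zero Lebesgue measure;
\item[(iii)] $L$ is not constant on any open interval which meets $Z$;
\item[(iv)] $X_s\neq X_t$ for every excursion interval $[s,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is classical.

(ii) Let $\psi=(\eta+\varphi)^{3/2}$, where $0<\eta\leq1$. On $\ol D$, both
$\psi$ and $\nabla\psi$ are bounded uniformly in $\eta$, and
$\Delta\psi\geq\frac34(\eta+\varphi)^{-1/2}|\n|^2-c$. On $\prt D$ we have
$\ip{\nabla\psi}{\n}\geq0$, so the local time term in It\^o's formula for
$\psi(X)$ is non-negative. Therefore
\[
 \bE\int_0^T(\eta+\varphi(X_t))^{-1/2}|\n(X_t)|^2\,dt\leq c(1+T).
\]
Let $\eta\downarrow0$, and recall that $\varphi=\dist$ and $|\n|=1$ at points of
$\ol D$ near $\prt D$.

(iii) For rational $q\geq 0$, let $R=\min(Z\cap[q,\infty))$. The complement of
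$\ol D$ contains a truncated open cone with vertex $X_R$. By the strong Markov
property of $B$ and Blumenthal's law, $X_R+B_{R+u}-B_R\notin\ol D$ for some
arbitrarily small $u>0$. So $L_{R+u}>L_R$ for all $u>0$, a.s. An open interval
which meets $Z$ contains one of these countably many times $R$.

(iv) An excursion interval $[s,t]$ contains a rational $q$ in its interior. Then
$X_s$ is the last boundary point visited before time $q$. It is determined by
the past at time $q$ and differs from $X_q$. We have $X_t=X_q+B_t-B_q$, and
Brownian motion in dimension $n\geq2$ does not hit points.
\end{proof}

From now on we fix a path with the above properties and with $L_t\to\infty$. We
also fix $T>0$ such that
\begin{equation}\label{E:grid}
 kT2^{-i}\notin Z\qquad\text{for all integers }i,k\geq0 .
\end{equation}
Almost every $T$ has this property, because $Z$ is a null set and $0\notin Z$.
All times below belong to $[0,T]$. Constants may depend on $D$, on the path, on
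$T$, and on the bound $c_0$ in Definition \ref{D:sol}, but on nothing else.

The next lemma is standard; compare \cite{LS,S} and
\cite[Lemmas 3.2 and 3.3]{B}.

\begin{lemma}\label{L:lip}
For all $x,y\in\ol D$ and $s\leq t$,
\[
 |X^x_t-X^x_s|+(L^x_t-L^x_s)\leq c(t-s)^\alpha,\qquad |X^y_t-X^x_t|\leq c|y-x| .
\]
\end{lemma}

\begin{proof}
Using \eqref{E:flat}, choose $\rho>0$ so that $\ip{\n(z)}{\n(z')}\geq1/2$ and
$|\ip{z'-z}{\n(z)}|\leq|z'-z|/4$ for $z,z'\in\prt D$ with $|z-z'|\leq\rho$. Let
$I$ be a closed interval with $\osc_IX^x\leq\rho$, and put $b=\osc_IB$ and
$\ell=\osc_IL^x$. If $\ell>0$, let $s$ and $t$ be the first and last times in $I$
at which $X^x\in\prt D$. By \eqref{E:skor},
\[
 \ell/2\leq\ip{X^x_t-X^x_s-(B_t-B_s)}{\n(X^x_s)}\leq(b+\ell)/4+b .
\]
Hence $\ell\leq5b$ and $\osc_IX^x\leq6b$. These bounds hold on every interval
with $b<\rho/6$, since they show that such an interval has no subinterval on
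which the oscillation of $X^x$ equals $\rho$. The first estimate now follows from
Lemma \ref{L:prob}(i). By \eqref{E:skor} and \eqref{E:ext},
\[
 d|X^y-X^x|^2\leq c\,|X^y-X^x|^2\,(dL^x+dL^y).
\]
Since $L^x_T+L^y_T\leq c$, Gronwall's inequality gives the second estimate.
\end{proof}

We now list the properties which the difference quotients and the products have
in common.

\begin{definition}\label{D:sol}
Let $c_0\geq1$ and $0<\eps\leq1$. A function $V:[0,T]\to\R^n$ is an
\emph{$\eps$-solution} with bound $c_0$ if
\begin{equation}\label{E:sol}
 V_t=V_0+U_t+\int_0^tM_sV_s\,dL_s,\qquad
 U_t=\int_{(0,t]}\nu_s\,(\Lambda^+-\Lambda^-)(ds),
\end{equation}
where $M$ is a Borel matrix function, $\nu$ is a vector function, and
$\Lambda^\pm$ are non-negative measures on $(0,T]$. With the notation
$h_t=\ip{V_t}{\nu_t}$ and $\Lambda=\Lambda^++\Lambda^-$, we require that:
\begin{enumerate}
\item[(a)] $V$, $M$ and $\nu$ are bounded by $c_0$, and
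 $|\nu_t-\nu_s|\leq c_0|t-s|^\alpha$;
\item[(b)] $\Lambda$ has mass at most $c_0/\eps$, and for $\Lambda$-a.e.\ $t$ we
 have $|\nu_t|=1$ and $\dist(X_t)\leq c_0\eps$;
\item[(c)] $h\leq c_0\eps$ holds $\Lambda^+$-a.e., and $h\geq-c_0\eps$ holds
 $\Lambda^-$-a.e.
\end{enumerate}
A sequence $(V^m)$ is \emph{admissible} if, for large $m$, the $V^m$ are
$\eps_m$-solutions with a common bound $c_0$, where $\eps_m\to0$, and:
\begin{enumerate}
\item[(d)] $\nu^m_t\to\n(X_t)$ for every $t$, and $M^m_t\to\sh(X_t)$ for
 $dL$-a.e.\ $t$;
\item[(e)] $\inf_{[s,t]}|h^m|\to0$ whenever $L_s<L_t$.
\end{enumerate}
\end{definition}

Note that $V$ and $U$ are right-continuous, and that $|U|\leq c$ by
\eqref{E:sol} and (a).

\begin{lemma}\label{L:examples}
Let $(\bv_m)$ be a bounded sequence in $\R^n$, and let $\eps_m$ and $\delta_m$ be
positive numbers tending to $0$. Then both of the following sequences are
admissible:
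\[
 \text{\rm(i)}\ \ V^m=(X^{z_0+\eps_m\bv_m}-X)/\eps_m,\qquad\qquad
 \text{\rm(ii)}\ \ V^m=\G^{\delta_m}\bv_m .
\]
\end{lemma}

\begin{proof}
We omit the index $m$ where possible.

(i) Let $y=z_0+\eps\bv$ and $Y=X^y$. By \eqref{E:skor},
\[
 dV=\n(Y)\,\frac{dL^y-dL}{\eps}+\frac{\n(Y)-\n(X)}{\eps}\,dL .
\]
This is \eqref{E:sol} with
\[
 \nu=\n(Y),\qquad \Lambda^+=\frac{dL^y}\eps,\qquad\Lambda^-=\frac{dL}\eps,\qquad
 M=\int_0^1\sh\big(X+\theta(Y-X)\big)\,d\theta .
\]
Conditions (a), (b) and (d) follow from Lemma \ref{L:lip}, which gives in
particular $|Y-X|\leq c_1\eps$ for some $c_1$ independent of $m$. This bound,
\eqref{E:ext} and the Lipschitz property of $\n$ show that, for a large enough
$c_0$,
\begin{equation}\label{E:sign}
 h_t\leq c_0\eps\ \text{ if }Y_t\in\prt D,\qquad
 h_t\geq-c_0\eps\ \text{ if }X_t\in\prt D .
\end{equation}
This proves (c).

Suppose that $L_s<L_t$. Then $X$ visits $\prt D$ during $[s,t]$, and
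$\int_s^u\n(X)\,dL\neq0$ for some $u\in(s,t]$. If $Y$ does not visit $\prt D$
during $[s,t]$, then this fixed non-zero vector equals $\eps(V_s-V_u)$, which is
impossible for large $m$. So both processes visit $\prt D$. Since $h$ is
continuous, \eqref{E:sign} yields a time in $[s,t]$ at which $|h|\leq c_0\eps$.
This proves (e).

(ii) By \eqref{E:G}, equation \eqref{E:sol} holds with $\nu=\n(X)$, with
$M=\sh(x_k)$ on $[\xi_k,\xi_{k+1})$ and $M=0$ before $\xi_0$, and with
$\Lambda^\pm$ the positive and negative parts of the measure which gives mass
$-\ip{V_{\xi_k-}}{\n(x_k)}$ to each $\xi_k\leq T$. We have
$|V|\leq e^{cL_T}|\bv|$, and at each time $\xi_k$ we have $h=0$ and $X\in\prt D$.
So (a)--(c) hold with the parameter $1/(m+\Lambda((0,T]))$ in the role of
$\eps$.

If $L_s<L_t$, then $[s,t]$ contains two points of the closed null set $Z$, so it
contains an excursion interval. By Lemma \ref{L:prob}(iv), it contains one of
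the times $\xi_k$ once $\delta$ is small. This proves (e). It also shows that if
$t$ is a time of increase, then the last $\xi_k\leq t$ tends to $t$ as
$\delta\to0$. Hence (d) holds.
\end{proof}

The following estimate for normal increments is designed to telescope.

\begin{lemma}\label{L:normal}
For every $\eps$-solution and all $s\leq t$,
\begin{equation}\label{E:normal}
 |\ip{U_t-U_s}{\nu_s}|+|h_t|\leq|h_s|+c\big((t-s)^\alpha+\eps\big).
\end{equation}
\end{lemma}

\begin{proof}
The left side is bounded, so we may assume that $c_0(t-s)^\alpha\leq1$. Then
$\ip{\nu_u}{\nu_s}\geq0$ for $\Lambda$-a.e.\ $u\in(s,t]$, by (a) and (b). For
$u\in[s,t]$, let $g_u=h_s+\ip{U_u-U_s}{\nu_s}$. By \eqref{E:sol}, (a) and Lemma
\ref{L:lip},
\[
 |h_u-g_u|=\Big|\ip{V_u}{\nu_u-\nu_s}+\Big\langle\int_s^uMV\,dL,\,\nu_s\Big\rangle\Big|
 \leq c_1(t-s)^\alpha .
\]
Put $b=c_1(t-s)^\alpha+c_0\eps$. By (c), the measure
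$dg=\ip{\nu}{\nu_s}(\Lambda^+-\Lambda^-)$ is non-positive on the set $\{g>b\}$
and non-negative on the set $\{g<-b\}$.

It follows that $g_t\leq a:=\max(h_s,b)$. Otherwise, with
$w=\sup\{u\leq t:g_u\leq a\}$, one of the intervals $(w,t]$ and $[w,t]$ would be
contained in $\{g>a\}$ and have positive $dg$-measure. In the same way,
$g_t\geq\min(h_s,-b)$. Thus $g_t$ is within distance $b$ of the segment joining
$0$ to $h_s$, and so
\[
 |g_t-h_s|+|g_t|\leq|h_s|+2b .
\]
Since $|h_t|\leq|g_t|+b$, we obtain \eqref{E:normal}.
\end{proof}

Fix $t\in(0,T]$, let $\tau_i=T2^{-i}$, and let $\cD_i$ be the family of closed
intervals into which the multiples of $\tau_i$ divide $[0,t]$. The constants
below do not depend on $t$ or $i$. We have
\begin{equation}\label{E:count}
 \#\big\{J\in\cD_i:\ \min\nolimits_J\dist(X)\leq c_0\tau_i^{0.4}\big\}
 \leq c\,\tau_i^{-0.8}.
\end{equation}
Indeed, by Lemma \ref{L:lip}, we have $\dist(X)\leq c\tau_i^{0.4}$ on the whole
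grid interval $[k\tau_i,(k+1)\tau_i]$ containing such a $J$. This grid interval
contributes at least $\tau_i^{0.8}/c$ to the finite integral in Lemma
\ref{L:prob}(ii).

The next lemma is the main step. For an $\eps$-solution, let
$Q_s=\Id-\nu_s\nu_s^\top$.

\begin{lemma}\label{L:tangent}
For every $\eps$-solution and every $i\geq0$,
\[
 E_i:=\sum_{[s,u]\in\cD_i}|Q_s(U_u-U_s)|\leq c\,\tau_i^{0.01}.
\]
\end{lemma}

\begin{proof}
The function $Q$ is $\alpha$-H\"older by (a), and $Q_w\nu_w=0$ for
$\Lambda$-a.e.\ $w$ by (b). Writing $Q_s\nu_w=(Q_s-Q_w)\nu_w$ and using the bound
on the mass of $\Lambda$, we obtain the crude estimate
\begin{equation}\label{E:crude}
 E_i\leq c\,\tau_i^\alpha/\eps .
\end{equation}
We claim that for every $i$,
\begin{equation}\label{E:rec}
 E_i\leq(1+c\tau_i^\alpha)E_{i+1}+c\,\tau_i^{0.01}.
\end{equation}
If $\eps>\tau_{i+1}^{0.4}$, then \eqref{E:crude} gives $E_i\leq c\tau_i^{0.05}$,
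which implies \eqref{E:rec}. So assume that $\eps\leq\tau_{i+1}^{0.4}$.

By (b) and \eqref{E:count}, at most $c\tau_i^{-0.8}$ intervals
$[s,u]\in\cD_{i+1}$ have $\Lambda((s,u])>0$. On the others, $U$ is constant. Merge
each maximal run of these other intervals into one interval. The result is a
partition of $[0,t]$ into $N\leq c\tau_i^{-0.8}$ intervals, and we sum
\eqref{E:normal} over it. The terms with $|h|$ telescope, and by concavity the
$\alpha$-th powers of the lengths add up to at most $T^\alpha N^{1-\alpha}$. Hence
\[
 F_{i+1}:=\sum_{[s,u]\in\cD_{i+1}}|\ip{U_u-U_s}{\nu_s}|
 \leq c\,(1+N^{0.55}+N\eps)\leq c\,\tau_i^{-0.44}.
\]

An interval $[s,u]\in\cD_i$ either belongs to $\cD_{i+1}$ or splits into two
intervals $[s,w],[w,u]\in\cD_{i+1}$. In the second case,
\[
 Q_s(U_u-U_s)=Q_s(U_w-U_s)+Q_w(U_u-U_w)+(Q_s-Q_w)(U_u-U_w).
\]
Since $\Id=Q_w+\nu_w\nu_w^\top$, the norm of the last term is at most
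\[
 c\,\tau_i^\alpha\big(|Q_w(U_u-U_w)|+|\ip{U_u-U_w}{\nu_w}|\big).
\]
Summing, we get $E_i\leq E_{i+1}+c\tau_i^\alpha(E_{i+1}+F_{i+1})$. This proves
\eqref{E:rec}, because $\alpha-0.44=0.01$.

The product $\prod_j(1+c\tau_j^\alpha)$ converges, and $E_j\to0$ as $j\to\infty$
by \eqref{E:crude}. Iterating \eqref{E:rec} therefore gives
$E_i\leq c\sum_{j\geq i}\tau_j^{0.01}\leq c\tau_i^{0.01}$.
\end{proof}

\begin{lemma}\label{L:compare}
Let $(V^m)$ and $(\tw V^m)$ be admissible sequences with $V^m_0=\tw V^m_0$. If
$t\in(0,T]$ is a time of increase, or if $t\notin Z$, then
$V^m_t-\tw V^m_t\to0$.
\end{lemma}

\begin{proof}
Let $W^m=V^m-\tw V^m$ and $f(s)=\limsup_m|W^m_s|$, a bounded Borel function. Fix
$t$ as in the statement. Take $i$ so large that $|\n(X_s)|=1$ whenever $s$ is
within distance $\tau_i$ of $Z$. In what follows $m$ is large, and $o(1)$ refers
to $m\to\infty$ with $i$ fixed. Consider an interval $J=[s,u]\in\cD_i$.

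If $J$ does not meet $Z$, then $L$ is constant on $J$ and $\dist(X)$ is bounded
away from zero there. By (b), $W^m_u=W^m_s$.

Suppose that $J$ meets $Z$. Then $L_s<L_u$. If $u=t\in Z$, this holds because $t$
is a time of increase. Otherwise, by \eqref{E:grid}, neither endpoint of $J$ is in $Z$,
and Lemma \ref{L:prob}(iii) applies. By (e), there are times
$w_m\in J$ with $h^m_{w_m}\to0$. Lemma \ref{L:normal}, applied on $[w_m,u]$, gives
$|h^m_u|\leq c\tau_i^\alpha+o(1)$, and the same is true of $\tw h^m_u$. Let
$\be=\n(X_s)$, a unit vector. By (a) and (d), for large $m$,
\[
 |\ip{W^m_u}{\be}|\leq c\,\tau_i^\alpha .
\]
By (d), both $Q^m_s$ and $\tw Q^m_s$ converge to the orthogonal projection
$\Pi=\Id-\be\be^\top$, and $\int_J\|M^m-\tw M^m\|\,dL\to0$. So \eqref{E:sol}
yields $|\Pi W^m_u|\leq|W^m_s|+a_J$, where $a_J\geq0$ and
\[
 a_J=|Q^m_s(U^m_u-U^m_s)|+|\tw Q^m_s(\tw U^m_u-\tw U^m_s)|
 +c\int_J|W^m|\,dL+o(1).
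\]
By the Pythagorean theorem,
\[
 |W^m_u|\leq\big((|W^m_s|+a_J)^2+c\,\tau_i^{2\alpha}\big)^{1/2}.
\]

We apply this bound successively to the intervals of $\cD_i$ which meet $Z$,
starting from $W^m_0=0$ and using the inequality
$((a+b)^2+d^2)^{1/2}\leq a+(b^2+d^2)^{1/2}$ for $a,b,d\geq0$. If there are $N$
such intervals, we obtain
\[
 |W^m_t|\leq\sum_Ja_J+\big(cN\tau_i^{2\alpha}\big)^{1/2}.
\]
By \eqref{E:count}, the last term is at most $c\tau_i^{0.05}$. Let $m\to\infty$.
Lemma \ref{L:tangent} and Fatou's lemma for bounded functions give
\[
 f(t)\leq c\int_0^tf\,dL+c\,\tau_i^{0.01}.
\]
Now let $i\to\infty$. We get $f(t)\leq c\int_0^tf\,dL$ for every $t$ allowed in
the statement, and in particular for $dL$-a.e.\ $t$. Since $L$ is continuous,
Gronwall's inequality shows that $\int_0^Tf\,dL=0$. Hence $f(t)=0$ for every
allowed $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
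Fix a path as above, let $r>0$, and choose $T>\sigma_r$ satisfying
\eqref{E:grid}. Recall that $\sigma_r$ is a time of increase.

Let $\bv\in\R^n$, and let $\delta_m$ and $\tw\delta_m$ be any two positive
sequences tending to $0$. By Lemmas \ref{L:examples}(ii) and \ref{L:compare},
$\A_r^{\delta_m}\bv-\A_r^{\tw\delta_m}\bv\to0$. By the Cauchy criterion,
$\A_r=\lim_{\delta\to0}\A^\delta_r$ exists.

Next let $K$ be compact, and take any $\bv_m\in K$ and any positive
$\eps_m\to0$. The two admissible sequences of Lemma \ref{L:examples}, with
$\delta_m=1/m$, have the same initial values $\bv_m$. By Lemma \ref{L:compare},
\[
 \frac{X^{z_0+\eps_m\bv_m}_{\sigma_r}-X^{z_0}_{\sigma_r}}{\eps_m}
 -\A_r^{1/m}\bv_m\longrightarrow0 .
\]
We may replace $\A_r^{1/m}$ by $\A_r$ here, because $K$ is bounded. Since the
sequences $\eps_m$ and $\bv_m$ are arbitrary, the convergence is uniform on $K$
as $\eps\downarrow0$. Replacing $K$ by $-K$ covers negative $\eps$.
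\end{proof}

\begin{remark}
Lemma \ref{L:compare} also applies to times $t\notin Z$. So the same proof shows
that a.s., for all $t$ with $X_t\in D$, the map $x\mapsto X^x_t$ is
differentiable at $z_0$, with derivative $\lim_{\delta\to0}\G^\delta_t$. Burdzy
and Lee \cite{BL} show in addition that $\A_r$ has rank $n-1$ under the
condition on the normals mentioned in the introduction. That statement is not
part of the differentiability theorem, and we neither use nor reprove it.
\end{remark}

\end{document}
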